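\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bI}{\mathbb I}
\newcommand{\om}{\omega_{\min}}
\newcommand{\Sum}{\sum_{i=1}^{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{Assumption}{Assumption}

\begin{document}

\title{A short proof of the non-asymptotic bounds\\ for the varying coefficient model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klopp and Pensky obtained finite sample error bounds for a nuclear-norm penalized estimator in the varying coefficient model. We give a short proof of their theorems that uses no empirical process theory. The only result quoted beyond elementary linear algebra and probability is the Golden--Thompson inequality. The proof also lowers the sample size required for the fast rate by a factor of order at least $s(p+l)$, where $p\times l$ is the size of the coordinate matrix and $s$ bounds its rank. An example shows that the new requirement has the right order.
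\end{abstract}

\section{Introduction}\label{sec:intro}

The varying coefficient model, due to Cleveland, Grosse and Shyu \cite{CGS} and Hastie and Tibshirani \cite{HT}, is a linear regression whose coefficients are functions of an observed variable such as time. Klopp and Pensky \cite{KP} expanded these functions over a basis, estimated the matrix of coordinates by nuclear-norm penalized least squares, and bounded the error for a finite number of observations.

Their proof adapts the analysis of matrix completion in Klopp \cite{Klopp}; see also Negahban and Wainwright \cite{NW12}. It places the error in a cone of nearly low rank matrices and proves a restricted isometry property there. This takes a peeling argument, Massart's concentration inequality, symmetrization, contraction and a moment bound for a matrix Rademacher sum. Two matrix Bernstein inequalities then control the stochastic error. The later treatment of general trace regression by Hamidi and Bayati \cite{HB} follows the same strategy. We know of no earlier simplification of the proof in \cite{KP}.

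The present paper rests on the observation that no restricted isometry is needed here. There is a sample size $n_0$, smaller than the one required in \cite{KP} for the fast rate, above which the empirical quadratic form is bounded below on \emph{all} matrices. This is a statement about the smallest eigenvalue of one random matrix. Below $n_0$, the bound asserted in \cite{KP} already follows from the definition of the estimator and the triangle inequality. One short trace computation controls both the eigenvalue and the stochastic error.

The individual tools are known. The trace computation is that of Ahlswede and Winter \cite{AW}. Our two applications of it are versions of the matrix Chernoff and Bernstein inequalities, see Tropp \cite{Tropp}, and we prove both in full. Cohen, Davenport and Leviatan \cite{CDL} used the matrix Chernoff inequality in the same way for unpenalized least squares. In the varying coefficient model, the closest work is a later paper of Klopp and Pensky \cite{KP15}, which bounds the eigenvalues of submatrices of the same Gram matrix in order to study a block LASSO estimator. Our deterministic step is a shortened form of the argument of Negahban and Wainwright \cite{NW11}, also used in \cite{KP}, with the decomposition of Recht, Fazel and Parrilo \cite{RFP}. Our contribution is to show that these tools suffice for the theorems of \cite{KP}, and that they give stronger statements.

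\subsection{Formulation of the problem}

The data $(W_i,t_i,Y_i)$, $i=1,\dots,n$, are independent copies of a triple $(W,t,Y)$ with
\begin{equation}\label{vcm}
Y=W^{T}f(t)+\sigma\xi .
\end{equation}
The random elements $W\in\bR^p$, $t\in[0,1]$ and $\xi\in\bR$ are independent, $t$ has law $\mu$, $\bE\xi=0$, $\bE\xi^2=1$ and $\sigma>0$. The function $f=(f_1,\dots,f_p)^T$, with $f_k\in L_2(d\mu)$, is to be estimated. We write $s-1$ for the number of its components that are not constant.

\subsection{Layout of the paper}

Section \ref{sec:method} recalls the estimator and the assumptions of \cite{KP}. Section \ref{sec:main} states the results and compares them with the originals. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1} carry the same numbers as their counterparts in the arXiv version of \cite{KP}. Section \ref{sec:orth} treats the orthonormal dictionary. The deterministic part of the proof is in Appendix \ref{app:det} and the probabilistic part is in Appendix \ref{app:stoch}.

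\subsection{Notations}

\begin{itemize}
\item The operator, Frobenius and nuclear norms of a matrix are $\|A\|$, $\|A\|_2$ and $\|A\|_*$, and $\langle A,A'\rangle=\tr(A^TA')$. For vectors, $\|\cdot\|_2$ is the Euclidean norm.
\item For symmetric matrices, $S\preceq S'$ means that $S'-S$ is positive semidefinite, and $\lambda_{\max}(S)$ is the largest eigenvalue. Identity matrices are written $\bI$ or $\bI_k$.
\item The symbols $\vee$ and $\wedge$ stand for maximum and minimum.
\item As in \cite{KP}, constants called $C$ do not depend on $n$, $p$, $s$ or $l$.
\end{itemize}

\section{Estimation method}\label{sec:method}

\subsection{Basis expansion}

Fix a real orthonormal basis $(\phi_j)_{j\ge1}$ of $L_2(d\mu)$ with $\phi_1\equiv1$, and an integer $l\ge1$. Put $d=p+l$ and $\phi=(\phi_1,\dots,\phi_l)^T$. Throughout the paper we suppose that
\begin{equation}\label{basis}
\|\phi(t)\|_2\le L:=c_\phi\sqrt l\qquad\text{for all } t\in[0,1].
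\end{equation}
The coordinate matrix $A_0\in\bR^{p\times l}$ and the remainder $\rho=(\rho_1,\dots,\rho_p)^T$ are
\[
A_0=\bE\big(f(t)\phi^T(t)\big),\qquad \rho=f-A_0\phi .
\]
Orthonormality gives $\bE(\rho(t)\phi^T(t))=0$. If $f_k$ is constant, then $\rho_k=0$ and the $k$-th row of $A_0$ is a multiple of $(1,0,\dots,0)$. Hence $\rank(A_0)\le s$, and $\rho$ has at most $s-1$ non-zero components.

\begin{Assumption}\label{as:sup}
For some $b,\gamma>0$, we have $|\rho_k(t)|\le b\,l^{-\gamma}$ for all $k$ and all $t\in\supp(\mu)$.
\end{Assumption}

Under this assumption $\|\rho(t)\|_2\le B:=b\sqrt{s-1}\;l^{-\gamma}$ on $\supp(\mu)$. The next assumption serves only for the mean squared error of the estimator of $f$.

\begin{Assumption}\label{as:L2}
For some $b_1>0$, we have $\|\rho_k\|_{L_2(d\mu)}\le b_1\,l^{-(\gamma+1/2)}$ for all $k$.
\end{Assumption}

\subsection{Estimation of the coordinate matrix}

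With $X=W\phi^T(t)$ and $\eta=W^T\rho(t)+\sigma\xi$, model \eqref{vcm} reads $Y=\langle X,A_0\rangle+\eta$. For $\lambda>0$, the estimators of \cite{KP} are
\begin{equation}\label{est}
\hat A\in\argmin_{A\in\bR^{p\times l}}\Big\{\frac1n\Sum\big(Y_i-\langle X_i,A\rangle\big)^2+\lambda\|A\|_*\Big\},\qquad \hat f=\hat A\phi .
\end{equation}
Our bounds hold for every minimizer.

\subsection{Assumptions about the dictionary and the noise}

The predictors are normalized so that $\|W\|_2\le1$ almost surely. Let $\om$ and $\omega_{\max}$ be the extreme eigenvalues of $\Omega=\bE(WW^T)$; both are at most $1$.

\begin{Assumption}\label{as:omega}
$\om>0$.
\end{Assumption}

\begin{Assumption}\label{as:noise}
$\bE\exp(|\xi|/K)\le e$ for some $K>0$.
\end{Assumption}

Let $x=\phi(t)\otimes W\in\bR^{pl}$ be the vector of stacked columns of $X$. By \eqref{basis}, $\|X\|=\|x\|_2\le L$. Independence and $\bE(\phi(t)\phi^T(t))=\bI_l$ give
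\begin{equation}\label{moments}
\begin{gathered}
\bE(xx^T)=\bI_l\otimes\Omega,\qquad \bE(XX^T)=l\,\Omega,\qquad \bE(X^TX)=\tr(\Omega)\,\bI_l,\\
\bE(\eta X)=\Omega\;\bE\big(\rho(t)\phi^T(t)\big)=0 .
\end{gathered}
\end{equation}

\section{Main Results}\label{sec:main}

Set
\[
\Sigma=\frac1n\Sum\eta_iX_i,\qquad M=\tr(\Omega)\vee(l\,\omega_{\max}),
\]
\[
n_0=\frac{24\,c_\phi^2\,l\log d}{\om},\qquad n_1=\frac{2\,c_\phi^2\,l\log d}{M},\qquad
R=\frac{c_\phi\|A_0\|_*^2}{\om}\sqrt{\frac{l\log d}{n}} .
\]
The first theorem is proved in Appendix \ref{app:det}.

\begin{Theorem}\label{thm1}
Under Assumption \ref{as:omega}, there is an event of probability at least $1-1/d$ on which the following bounds hold for every positive $\lambda\ge3\|\Sigma\|$.
\begin{itemize}
\item[(i)] Whatever the sample size,
\[
\|\hat A-A_0\|_2^2\le\max\Big\{\frac{32\,s\lambda^2}{\om^2},\;177\,R\Big\}.
\]
\item[(ii)] If $n\ge n_0$, then
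\[
\|\hat A-A_0\|_2^2\le\frac{32\,s\lambda^2}{\om^2}.
\]
\end{itemize}
\end{Theorem}

This contains Theorem 1 of \cite{KP}. There the probability is $1-2/d$, the bound in (i) is
\[
C\max\Big\{\frac{s}{\om^2}\Big(\lambda^2+\|A_0\|_*^2\,\frac{c_\phi^2\,l\,M\log d}{n}\Big),\;R\Big\},
\]
and (ii) requires, for a sufficiently large constant $C$,
\[
n\ge n^{**}=\frac{C\,c_\phi^2\,l\log d}{\om^2}\,\big[(Ms)\vee1\big].
\]
Since $M\ge(p\vee l)\,\om$, we have $n^{**}\ge (C/24)\,s\,(p\vee l)\,n_0$.

To choose $\lambda$ we need a bound on $\|\Sigma\|$. Let $c^*=4K$ (any larger constant also works) and
\begin{equation}\label{lambda}
\lambda=4.25\,\Big(c^*\sigma+\frac{2b\sqrt{s-1}}{l^\gamma}\Big)\sqrt{\frac{M\log d}{n}} .
\end{equation}
This is the choice made in \cite{KP}, where $c^*$ is an unspecified constant depending only on $K$. The value $c^*=6.5$ given there for standard Gaussian noise is covered too: one can take $K=3/2$, because $\bE e^{2|\xi|/3}\le2e^{2/9}<e$. The next lemma is proved in Appendix \ref{app:noise}.

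\begin{lemma}\label{lem:noise}
Under Assumptions \ref{as:sup}, \ref{as:omega} and \ref{as:noise}, if $n\ge n_1$, then \eqref{lambda} satisfies $\lambda\ge3\|\Sigma\|$ with probability at least $1-1/d$.
\end{lemma}

Intersecting the events of Theorem \ref{thm1} and Lemma \ref{lem:noise}, and substituting \eqref{lambda}, gives the second theorem.

\begin{Theorem}\label{thm2}
Under Assumptions \ref{as:sup}, \ref{as:omega} and \ref{as:noise}, take $\lambda$ as in \eqref{lambda} and let $n\ge n_1$. The following bounds hold with probability at least $1-2/d$, for a constant $C$ depending only on $c^*$.
\begin{itemize}
\item[(i)] We have
\[
\|\hat A-A_0\|_2^2\le C\max\Big\{\Big(\sigma^2+\frac{b^2(s-1)}{l^{2\gamma}}\Big)\frac{Ms\log d}{n\,\om^2},\;R\Big\}.
\]
\item[(ii)] If $n\ge n_0$, then
\[
\|\hat A-A_0\|_2^2\le C\Big(\sigma^2+\frac{b^2(s-1)}{l^{2\gamma}}\Big)\frac{Ms\log d}{n\,\om^2}.
\]
\end{itemize}
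\end{Theorem}

This contains Theorem 2 of \cite{KP}. That theorem assumes
\[
n\ge n^*=n_1\big([K\log(Kc_\phi/\omega_{\max})]\vee1\big)^2,
\]
has probability $1-4/d$, has the further term $l\|A_0\|_*^2$ next to $\sigma^2$ in (i), and requires $n\ge n^{**}$ in (ii).

The bounds for $\hat f$ follow at once.

\begin{Corollary}\label{cor1}
In the setting of Theorem \ref{thm2}, let $\Delta$ be the right-hand side of (ii) if $n\ge n_0$, and that of (i) otherwise. With probability at least $1-2/d$,
\begin{itemize}
\item[(a)] for all $t\in\supp(\mu)$,
\[
\frac1p\sum_{k=1}^p|\hat f_k(t)-f_k(t)|^2\le\frac{2\|\phi(t)\|_2^2\,\Delta}{p}+\frac{2b^2(s-1)}{p\,l^{2\gamma}};
\]
\item[(b)] under Assumption \ref{as:L2} as well,
\[
\frac1p\sum_{k=1}^p\|\hat f_k-f_k\|_{L_2(d\mu)}^2\le\frac{\Delta}{p}+\frac{b_1^2(s-1)}{p\,l^{2\gamma+1}} .
\]
\end{itemize}
\end{Corollary}

\begin{proof}
Write $\hat f-f=(\hat A-A_0)\phi-\rho$ and apply Theorem \ref{thm2}. For (a), use $\|u-v\|_2^2\le2\|u\|_2^2+2\|v\|_2^2$. For (b), use that the $\phi_j$, $j\le l$, are orthonormal and orthogonal to each $\rho_k$.
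\end{proof}

In the arXiv version of \cite{KP} the summands in (a) appear without squares. We read this as a misprint, since the right-hand side there is quadratic in the scale of the data.

\section{Orthonormal dictionary}\label{sec:orth}

Let $W$ be uniform on the canonical basis $e_1,\dots,e_p$ of $\bR^p$. Then $\om=1/p$, $M=(l\vee p)/p$ and $n_1\le n_0=24c_\phi^2\,pl\log d$, so Corollary \ref{cor1} specializes as follows.

\begin{Corollary}\label{cor2}
Under Assumptions \ref{as:sup}, \ref{as:L2} and \ref{as:noise}, take $\lambda$ as in \eqref{lambda} and let $n\ge24c_\phi^2\,pl\log d$. With probability at least $1-2/d$,
\[
\frac1p\sum_{k=1}^p\|\hat f_k-f_k\|_{L_2(d\mu)}^2\le C\,(\sigma^2+B^2)\,\frac{(l\vee p)\,s\log d}{n}+\frac{b_1^2(s-1)}{p\,l^{2\gamma+1}} .
\]
\end{Corollary}

\noindent\textbf{Remark.} \textit{Order of the sample size $n_0$:} Working on all matrices instead of a cone loses only a constant factor in the worst case. Let $\mu$ be uniform, let $(\phi_j)$ be the Haar basis, so that $c_\phi^2=2$ is admissible, and let $l\ge2$ be a power of two. Take $f_1=a\sqrt l\,\mathbf 1_{[0,1/l)}$ with $a>0$, and $f_k=0$ for $k>1$. Then $s=2$, $\rho=0$ and $\|A_0\|_2=a$. If $\xi$ is a random sign, $\lambda=3\sigma L$ always satisfies $\lambda\ge3\|\Sigma\|$.

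With probability $(1-1/(pl))^n\ge e^{-n/(pl-1)}$, no observation has both $W_i=e_1$ and $t_i<1/l$. In that case $Y_i=\sigma\xi_i$ for all $i$, and comparison with $A=0$ in \eqref{est} gives $\|\hat A\|_*\le\sigma^2/\lambda$. Thus $\|\hat A-A_0\|_2\ge a-\sigma^2/\lambda$, where $a$ is arbitrary. So a bound of the form in Theorem \ref{thm1}(ii) can hold with probability $1-2/d$ only if $n\ge(pl-1)\log(d/2)$, which is of the order of $n_0$.

\appendix
\bigskip\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof of Theorem \ref{thm1}}\label{app:det}

Randomness enters only through the following lemma, proved in Appendix \ref{app:gram}.

\begin{lemma}\label{lem:gram}
If $n\ge n_0$, then with probability at least $1-1/d$,
\[
\frac1n\Sum\langle X_i,A\rangle^2\ge\frac{\om}{2}\,\|A\|_2^2\qquad\text{for all }A\in\bR^{p\times l}.
\]
\end{lemma}

Let $H=\hat A-A_0$. Comparing the values of the criterion \eqref{est} at $\hat A$ and $A_0$ gives
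\[
\frac1n\Sum\langle X_i,H\rangle^2\le2\langle\Sigma,H\rangle+\lambda\big(\|A_0\|_*-\|A_0+H\|_*\big).
\]
Since $\langle\Sigma,H\rangle\le\|\Sigma\|\,\|H\|_*\le\lambda\|H\|_*/3$, it follows that
\begin{equation}\label{basic}
\frac1n\Sum\langle X_i,H\rangle^2+\frac\lambda3\|H\|_*\le\lambda\big(\|A_0\|_*+\|H\|_*-\|A_0+H\|_*\big).
\end{equation}

\medskip\noindent\textit{The case $n<n_0$.} By the triangle inequality, the right-hand side of \eqref{basic} is at most $2\lambda\|A_0\|_*$. Hence $\|H\|_2\le\|H\|_*\le6\|A_0\|_*$. As $\om\le1$,
\[
\|H\|_2^2\le36\,\|A_0\|_*^2\sqrt{n_0/n}=36\sqrt{24\,\om}\;R\le177\,R .
\]
This is (i).

\medskip\noindent\textit{The case $n\ge n_0$.} Let $P$ and $Q$ be the orthogonal projectors onto the column and row spaces of $A_0$. Write $H=H_1+H_2$ with
\[
H_1=PH+(\bI-P)HQ,\qquad H_2=(\bI-P)H(\bI-Q).
\]
We have $\rank(H_1)\le2s$ and $\langle H_1,H_2\rangle=0$, so $\|H_1\|_*\le\sqrt{2s}\,\|H\|_2$. The matrices $A_0$ and $H_2$ have orthogonal column spaces and orthogonal row spaces, so their nuclear norms add. Therefore
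\[
\|A_0+H\|_*\ge\|A_0\|_*+\|H_2\|_*-\|H_1\|_*\ge\|A_0\|_*+\|H\|_*-2\|H_1\|_* .
\]
On the event of Lemma \ref{lem:gram}, inequality \eqref{basic} now gives
\[
\frac{\om}{2}\|H\|_2^2\le2\lambda\|H_1\|_*\le2\lambda\sqrt{2s}\,\|H\|_2 .
\]
Thus $\|H\|_2^2\le32s\lambda^2/\om^2$, which is (ii) and implies (i). \qed

\section{Bounds on the stochastic errors}\label{app:stoch}

The Golden--Thompson inequality \cite{Golden,Thompson} states that $\tr e^{S+T}\le\tr(e^Se^T)$ for real symmetric matrices $S$ and $T$ of the same size. Both lemmas follow from this consequence of it, due to Ahlswede and Winter \cite{AW}.

\begin{proposition}\label{prop}
Let $Z_1,\dots,Z_n$ be independent copies of a random symmetric $m\times m$ matrix $Z$ such that $\bE e^Z\preceq(1+a)\bI$ for some $a\in\bR$. Then, for every $r\in\bR$,
\[
\bP\Big(\lambda_{\max}\Big(\Sum Z_i\Big)\ge r\Big)\le m\,e^{na-r}.
\]
\end{proposition}

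\begin{proof}
Put $S_0=0$ and $S_k=Z_1+\dots+Z_k$. By the Golden--Thompson inequality and independence,
\[
\bE\tr e^{S_k}\le\tr\big(\bE e^{S_{k-1}}\;\bE e^{Z_k}\big)\le e^a\,\bE\tr e^{S_{k-1}} .
\]
Hence $\bE e^{\lambda_{\max}(S_n)}\le\bE\tr e^{S_n}\le me^{na}$, and Markov's inequality applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gram}}\label{app:gram}

Take $Z=-xx^T/L^2$, whose eigenvalues lie in $[-1,0]$. By convexity and $e^{-1}<3/8$, we have $e^{u}\le1+5u/8$ on $[-1,0]$. So \eqref{moments} gives
\[
\bE e^Z\preceq\bI+\frac58\,\bE Z\preceq\Big(1-\frac{5\,\om}{8L^2}\Big)\bI .
\]
Apply Proposition \ref{prop} with $m=pl$ and $r=-n\om/(2L^2)$. It shows that $\frac1n\Sum x_ix_i^T\succeq\frac{\om}{2}\bI$ outside an event of probability at most
\[
pl\,\exp\Big(-\frac{n\,\om}{8L^2}\Big)\le\frac{pl}{d^3}\le\frac1d .
\]
Evaluating both quadratic forms at the vector of stacked columns of $A$ gives the lemma. \qed

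\subsection{Proof of Lemma \ref{lem:noise}}\label{app:noise}

We treat the remainder and the noise together. Put
\[
D=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad \tau=B+\frac{c^*\sigma}{2},\qquad \theta=\sqrt{\frac{2\log d}{nM}},\qquad Z=\frac{\eta}{\tau}\,\theta D .
\]
Then $\lambda_{\max}(\Sum Z_i)=n\theta\|\Sigma\|/\tau$. We have $\bE Z=0$ and $\bE D^2\preceq M\bI$ by \eqref{moments}, and $\|\theta D\|\le\theta L\le1$ because $n\ge n_1$. Also
\[
\frac{|\eta|}{\tau}\le y:=\frac{B+\sigma|\xi|}{\tau}=\frac B\tau\cdot1+\Big(1-\frac B\tau\Big)\frac{2|\xi|}{c^*},
\]
and $y$ is independent of $D$.

Let $\psi(v)=e^v-1-v$. Then $\psi(1)=e-2<1$. By $c^*\ge4K$, Jensen's inequality and Assumption \ref{as:noise},
\[
\bE\,\psi(2|\xi|/c^*)\le\bE e^{|\xi|/(2K)}-1\le\sqrt e-1<1 .
\]
Since $\psi$ is convex, it follows that $\bE\psi(y)\le1$.

For $|u|\le1$ and $|v|\le y$, the power series of the exponential gives $e^{uv}\le1+uv+u^2\psi(y)$. Take $v=\eta/\tau$ and let $u$ run over the eigenvalues of $\theta D$. We get $e^Z\preceq\bI+Z+\theta^2\psi(y)D^2$, and so
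\[
\bE e^Z\preceq\bI+\theta^2\,\bE\psi(y)\;\bE D^2\preceq(1+\theta^2M)\,\bI .
\]
Apply Proposition \ref{prop} with $m=d$ and $r=2n\theta^2M$. Outside an event of probability at most $d\,e^{-n\theta^2M}=1/d$,
\[
3\|\Sigma\|\le6\tau\theta M=3\sqrt2\,(c^*\sigma+2B)\sqrt{\frac{M\log d}{n}}\le\lambda,
\]
because $3\sqrt2<4.25$. \qed

\end{document}
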